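\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\hX}{\hat{X}}

\begin{document}

\title{A Short Proof of the Rate-Distortion-Perception Theorem for the Quadratic Wasserstein Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Qu, Chen, Yu, and Xu characterized the distortion-rate-perception tradeoff with limited common randomness for squared error distortion and squared Wasserstein-2 perception. We give a short, self-contained proof of their theorem for every square-integrable source. The code is built with no slack in its rates. At such rates a random codebook reveals only $o(n)$ bits about the output of a test channel, and a symbol-by-symbol coupling removes this dependence at vanishing mean-square cost. The proof needs no compactness, convexity, or continuity property of the single-letter function, and no time-sharing between codebooks.
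\end{abstract}

\begin{IEEEkeywords}
Common randomness, lossy source coding, Marton's coupling, rate-distortion-perception theory, soft covering, Wasserstein distance.
\end{IEEEkeywords}

\section{Introduction}

A lossy source code describes a block $X^n=(X(1),\ldots,X(n))$ of i.i.d.\ symbols by $nR$ bits, from which a reconstruction $\hX^n$ is formed. When only the average distortion matters, the best performance is given by Shannon's distortion-rate function \cite{CT91}. Blau and Michaeli \cite{BM19} added the requirement that the reconstruction resemble the source in distribution. If this is asked of each symbol separately, their single-letter function gives the limit \cite{TW21,CYWSGT22}. If it is asked of the whole block, the limit also depends on how much randomness the two terminals share \cite{SLY15b,Wagner22}.

Qu, Chen, Yu, and Xu \cite{QCYX25} solved the block problem for squared error distortion, with perception measured by
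\begin{align}
W_2^2(p_{X^n},p_{\hX^n}):=\inf_{\pi\in\Pi(p_{X^n},p_{\hX^n})}\E_\pi[\|X^n-\hX^n\|^2].
\end{align}
The recent survey \cite{CK26} lists this as the only case with a complete characterization.

The contribution of this paper is a simpler proof of that result. The original argument approximates the source law in total variation. This calls for rates strictly above the relevant mutual informations, and removing the slack afterwards calls for regularity of the single-letter function. However, both costs are measured per symbol, so altering a vanishing fraction of the symbols does no harm. We show that this weaker kind of approximation is available even when the rates \emph{equal} the mutual informations. The slack, and the analysis attached to it, can then be dropped.

Section \ref{sec:review} sets up the problem and discusses earlier work. Section \ref{sec:main} states two auxiliary results and the coding theorem, and Section \ref{sec:conclusion} concludes. Complete proofs are in the appendices.

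Notation: $\Pi(p,q)$ is the set of couplings of $p$ and $q$, $p^n$ is the $n$-fold product of $p$, $\|\cdot\|$ is the Euclidean norm, $[m]:=\{1,\ldots,m\}$, and $(a)_+:=\max\{a,0\}$. Logarithms and information quantities are in base $2$. For jointly distributed blocks we write
\begin{align}
\rho(V^n,W^n):=\Big(\frac1n\E[\|V^n-W^n\|^2]\Big)^{1/2},
\end{align}
and $\rho_\cC$ is the same quantity with the expectation conditioned on a codebook $\cC$. Both obey the triangle inequality.

\section{Problem Definition and Literature Review}\label{sec:review}

The source is i.i.d.\ with law $p_X$ on $\mathbb{R}^L$, and $\E[\|X\|^2]<\infty$. A length-$n$ system has a seed $K$, uniform on $\mathcal{K}$ and independent of $X^n$, an encoder $p_{J|X^nK}$ with output in $\mathcal{J}$, and a decoder $p_{\hX^n|JK}$. Its joint law is $p_X^n\,p_K\,p_{J|X^nK}\,p_{\hX^n|JK}$.

\begin{definition}\label{def:op}
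For $R\in[0,\infty)$ and $C,P\in[0,\infty]$, let $D^*(R,C,P)$ be the infimum of $\frac1n\E[\|X^n-\hX^n\|^2]$ over all $n$ and all length-$n$ systems with
\begin{align}
\log|\mathcal{J}|\le nR,\qquad \log|\mathcal{K}|\le nC,\qquad W_2^2(p_X^n,p_{\hX^n})\le nP.\label{eq:op}
\end{align}
\end{definition}

\subsection{The Original Proof}

The achievability proof in \cite{QCYX25} feeds a random codebook into two test channels, after reducing both information constraints by $\epsilon$. It derives a Wasserstein soft-covering lemma from the total variation one (see \cite{Cuff13}) by conditioning on a ball in $\mathbb{R}^{nL}$, and it selects optimal couplings measurably. It then replaces the codewords by conditional means in order to apply the distortion-perception theorem of \cite{FMM21}, and derandomizes by time-sharing between two codebooks.

Letting $\epsilon\to0$ uses continuity of the single-letter function \cite[Proposition 2]{QCYX25}. That is obtained from convexity and from the existence of a minimizer \cite[Proposition 1]{QCYX25}, which rests on a lemma about conditional means under weak convergence. These two propositions are of separate interest. We neither use nor reprove them.

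\subsection{Later Treatments}

Hussein et al.\ \cite{HCTP26} give an expository account of the scheme in the language of classical rate-distortion theory. Two constructions for special sources are close to ours. For spherical sources, Zou, Hussein, and Chen \cite{ZHC26} correct both marginals by maximal coupling, leave the message and seed unchanged, and interpolate from the codeword. Their correction changes the whole vector at once and is controlled by total variation. For Gaussian sources, Cai, Chen, and Khisti \cite{CCK26} analyze nested lattice codes, passing from relative entropy to $W_2$ by Talagrand's inequality. We are not aware of a second complete proof for general sources.

\subsection{Origins of the Present Argument}

The codebook, the two test channels, and the converse are those of \cite{QCYX25}. The orthogonal decomposition and the interpolating decoder are due to Freirich, Michaeli, and Meir \cite{FMM21}. Soft covering in normalized relative entropy goes back to Wyner \cite{Wyner75}, and the Jensen step in Appendix \ref{app:cover} appears in Hou and Kramer \cite{HK13}. The coupling in Appendix \ref{app:couple} is Marton's \cite{Marton86}. Saldi, Linder, and Y\"uksel \cite{SLY15a} used her inequality to correct the output law of a random code. What we add is the observation that these tools work together at zero rate slack, under a second-moment assumption alone, and the resulting proof.

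All of these steps are proved below. Beyond basic probability and the standard properties of mutual information, we quote only Pinsker's inequality and two facts about laws with finite second moments: $W_2$ is a metric, and the infimum defining it is attained \cite[Chapters 4 and 6]{Villani09}.

\section{Coding Theorem}\label{sec:main}

The single-letter function of \cite{QCYX25} is
\begin{align}
D(R,C,P):=&\inf_{p_{\tX},\ \mu,\nu\in\Pi(p_X,p_{\tX})}\E_\mu[\|X-\tX\|^2]+\Big[\Big(\sqrt{\E_\nu[\|X-\tX\|^2]}-\sqrt P\Big)_+\Big]^2\label{eq:D}\\
&\ \mbox{s.t.}\quad \E_\mu[X|\tX]=\tX\quad\mu\mbox{-a.s.},\label{eq:mean}\\
&\hspace{0.35in} I_\mu(X;\tX)\le R,\qquad I_\nu(X;\tX)\le R+C,\label{eq:rates}
\end{align}
where $p_{\tX}$ ranges over laws on $\mathbb{R}^L$. We abbreviate the objective as $\Phi(a_\mu,a_\nu)$, where
\begin{align}
a_\pi:=\sqrt{\E_\pi[\|X-\tX\|^2]},\qquad \Phi(a,b):=a^2+[(b-\sqrt P)_+]^2.
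\end{align}
By \eqref{eq:mean}, $\tX$ is square-integrable, so $a_\mu$ and $a_\nu$ are finite.

The first auxiliary result says that a random codebook of rate $I(X;\tX)$ reveals little about the channel output.

\begin{proposition}\label{prop:cover}
Let $\pi\in\Pi(p_X,p_{\tX})$ have $I:=I_\pi(X;\tX)<\infty$, and let $M=M_n$ be integers with $\log M\ge nI-2$. Let $\cC=(U^n_j)_{j\in[M]}$ have i.i.d.\ entries with law $p_{\tX}^n$, and let $J$ be uniform on $[M]$ and independent of $\cC$. If $A^n$ is the output of the memoryless channel $\pi_{X|\tX}^n$ on input $U^n_J$, then $A^n\sim p_X^n$ and
\begin{align}
I(A^n;\cC)=o(n).
\end{align}
\end{proposition}
\begin{IEEEproof}
Given in Appendix \ref{app:cover}.
\end{IEEEproof}

The second says that so weak a dependence can be removed entirely by a small change.

\begin{proposition}\label{prop:couple}
Let $A^n\sim p_X^n$ be jointly distributed with a random vector $S$. There is a kernel $p_{X^n|A^nS}$ under which $X^n\sim p_X^n$ is independent of $S$ and, for every $s>0$,
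\begin{align}
\rho^2(X^n,A^n)\le 4s\sqrt{\frac{I(A^n;S)}{n}}+4\,\E[(\|X\|^2-s)_+].\label{eq:couple}
\end{align}
In particular, $\rho(X^n,A^n)\to0$ along any sequence with $I(A^n;S)=o(n)$.
\end{proposition}
\begin{IEEEproof}
Given in Appendix \ref{app:couple}.
\end{IEEEproof}

These two facts suffice to prove \cite[Theorem 1]{QCYX25}.

\begin{theorem}\label{thm:main}
If $\E[\|X\|^2]<\infty$, then $D^*(R,C,P)=D(R,C,P)$.
\end{theorem}
\begin{IEEEproof}
We outline the argument; Appendix \ref{app:main} has it in full. Pass a random codeword through $\mu_{X|\tX}^n$ and through $\nu_{X|\tX}^n$. By the two propositions, a small change makes the first output independent of the codebook and the seed, and it becomes the source. A small change makes the second independent of the codebook, and it becomes a perfectly realistic sample. The decoder moves from the codeword toward this sample just far enough to meet the perception constraint. The converse is a single-letterization.
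\end{IEEEproof}

Three features keep the proof short.
\begin{enumerate}
\item Proposition \ref{prop:cover} needs no slack, so each feasible pair $(\mu,\nu)$ is used as it stands. The cases $R=0$, $C=0$, and $P=0$ need no separate treatment.
\item Proposition \ref{prop:couple} works one symbol at a time. The only tail to be controlled is that of $p_X$.
\item Orthogonality is applied to the channel output before it is changed, when its conditional mean is exactly the codeword. The resulting distortion bound converges in probability, so a single codebook suffices.
\end{enumerate}

\section{Conclusion}\label{sec:conclusion}

The coding theorem for the quadratic Wasserstein space follows from a Jensen bound on the information a codebook reveals and a sequential coupling that removes it. For finite $C$, the proof yields codes at every sufficiently large blocklength, each meeting the constraints \eqref{eq:op} exactly. Apart from one tail estimate, the two auxiliary results make no use of the quadratic cost, so they may also help with other transport-based perception measures.

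\appendices

\section{Proof of Proposition \ref{prop:cover}}\label{app:cover}

Since $I<\infty$, the law $\pi$ has a density $\ell$ with respect to $p_X\times p_{\tX}$. Put $\ell_n(x^n,u^n):=\prod_{t=1}^n\ell(x(t),u(t))$. The pair $(A^n,U_J^n)$ has law $\pi^n$, so $A^n\sim p_X^n$ and
\begin{align}
\imath_n:=\log\ell_n(A^n,U_J^n)
\end{align}
is a sum of $n$ i.i.d.\ terms with mean $I$. These terms are integrable, because $z\log(1/z)\le1$ bounds the mean of their negative part.

Given $\cC$, the density of $A^n$ with respect to $p_X^n$ is $\frac1M\sum_j\ell_n(\cdot,U_j^n)$. Given $(J,U_J^n,A^n)$, each codeword with $j\ne J$ still has law $p_{\tX}^n$, so $\ell_n(A^n,U_j^n)$ has conditional mean $1$. Jensen's inequality under this conditioning gives
\begin{align}
I(A^n;\cC)=\E\Big[\log\Big(\frac1M\sum_{j=1}^M\ell_n(A^n,U_j^n)\Big)\Big]
\le\E\Big[\log\Big(1+\frac{2^{\imath_n}}{M}\Big)\Big]
\le 3+\E[|\imath_n-nI|].
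\end{align}
The last step uses $\log(1+2^y)\le1+(y)_+$ and $\log M\ge nI-2$. The right side is $o(n)$ by the law of large numbers in $L^1$.

\section{Proof of Proposition \ref{prop:couple}}\label{app:couple}

Let $q_t$ be the conditional law of $A(t)$ given $(S,A^{t-1})$, and let $\delta_t:=\sup_E|q_t(E)-p_X(E)|$. The maximal coupling of $q_t$ and $p_X$ puts their common part on the diagonal and couples the remainders independently. It depends measurably on $(S,A^{t-1})$, and its two coordinates differ with probability $\delta_t$.

Draw $S$. Then, for $t=1,\ldots,n$, draw $(A(t),X(t))$ from this coupling, conditionally on $(S,A^{t-1},X^{t-1})$. The pair $(S,A^n)$ has its original law. Each $X(t)$ has conditional law $p_X$ given $(S,A^{t-1},X^{t-1})$, so $X^n\sim p_X^n$ is independent of $S$. We take the kernel $p_{X^n|A^nS}$ of this joint law.

Pinsker's inequality gives $\delta_t^2\le\frac{\ln2}{2}D_{\mathrm{KL}}(q_t\|p_X)\le D_{\mathrm{KL}}(q_t\|p_X)$. Because $A^n$ is i.i.d.\ with marginal $p_X$, the chain rule gives
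\begin{align}
\sum_{t=1}^n\E[D_{\mathrm{KL}}(q_t\|p_X)]=\sum_{t=1}^nI(A(t);S,A^{t-1})=I(A^n;S).
\end{align}
Hence, by the Cauchy--Schwarz inequality,
\begin{align}
\frac1n\sum_{t=1}^n\mathbb{P}(X(t)\ne A(t))=\frac1n\sum_{t=1}^n\E[\delta_t]\le\sqrt{\frac{I(A^n;S)}{n}}.\label{eq:hamming}
\end{align}
For all $x,y\in\mathbb{R}^L$, the bound $\|x-y\|^2\le2\|x\|^2+2\|y\|^2$ implies
\begin{align}
\|x-y\|^2\le4s\,\mathbf{1}\{x\ne y\}+2(\|x\|^2-s)_++2(\|y\|^2-s)_+.
\end{align}
Apply this to $X(t)$ and $A(t)$, both of law $p_X$, take expectations, and average over $t$. With \eqref{eq:hamming}, this is \eqref{eq:couple}. For the last assertion, let $n\to\infty$ and then $s\to\infty$.

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{Achievability}

Fix $(\mu,\nu)$ satisfying \eqref{eq:mean} and \eqref{eq:rates}. We must show that $D^*(R,C,P)\le\Phi(a_\mu,a_\nu)$. Assume for now that $C<\infty$.

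\textbf{Step 1 (Building the joint law):} Put $M:=\lfloor2^{nR}\rfloor$ and $N:=\lfloor2^{nC}\rfloor$, so that
\begin{align}
\log M\ge nI_\mu(X;\tX)-1,\qquad\log(MN)\ge nI_\nu(X;\tX)-2.
\end{align}
Let $\cC=(U^n_{jk})_{j\in[M],k\in[N]}$ have i.i.d.\ entries with law $p_{\tX}^n$. Let $(J,K)$ be uniform on $[M]\times[N]$ and independent of $\cC$, and write $U^n:=U^n_{JK}$. Pass $U^n$ independently through $\mu_{X|\tX}^n$ and $\nu_{X|\tX}^n$, and call the outputs $A^n$ and $B^n$.

The conditional law of $A^n$ given $(\cC,K)$ depends only on the subcodebook $\cC_K:=(U^n_{jK})_{j\in[M]}$. Proposition \ref{prop:cover}, applied to $(\mu,\cC_K)$ and to $(\nu,\cC)$, shows that $A^n$ and $B^n$ have law $p_X^n$ and that
\begin{align}
I(A^n;\cC,K)=I(A^n;\cC_K)=o(n),\qquad I(B^n;\cC)=o(n).
\end{align}
Using Proposition \ref{prop:couple} twice, with independent randomness, generate $X^n$ from $A^n$ and $S=(\cC,K)$, and generate $Y^n$ from $B^n$ and $S=\cC$. Then:
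\begin{itemize}
\item[(a)] $X^n\sim p_X^n$ is independent of $(\cC,K)$, and $Y^n\sim p_X^n$ is independent of $\cC$;
\item[(b)] $(A^n,X^n)$ and $(B^n,Y^n)$ are conditionally independent given $(\cC,J,K)$;
\item[(c)] $\rho(X^n,A^n)\to0$ and $\rho(Y^n,B^n)\to0$.
\end{itemize}

\textbf{Step 2 (Reading off the code):} Condition on $\cC$; what follows holds for almost every realization. Take $p_{J|X^nK\cC}$ as the encoder. The decoder draws $Y^n$ from $p_{Y^n|JK\cC}$ and outputs
\begin{align}
\hX^n:=U^n+\lambda(Y^n-U^n),\qquad\lambda:=\Big(1-\frac{\sqrt P}{\rho_\cC(Y^n,U^n)}\Big)_+,
\end{align}
with $\lambda:=0$ if the denominator vanishes. By (a) and (b), this system reproduces the conditional law of $(X^n,K,J,Y^n)$ given $\cC$. It meets both rate constraints, and
\begin{align}
\rho_\cC(Y^n,\hX^n)\le\sqrt P,\qquad\rho_\cC(U^n,\hX^n)=\big(\rho_\cC(Y^n,U^n)-\sqrt P\big)_+.\label{eq:interp}
\end{align}
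Since $Y^n$ has law $p_X^n$ given $\cC$, the first relation is the perception constraint.

By \eqref{eq:mean} and (b), $\E[A^n|\cC,J,K,Y^n]=U^n$. Thus $A^n-U^n$ is orthogonal to $\hX^n-U^n$ given $\cC$, and \eqref{eq:interp} yields
\begin{align}
\rho^2_\cC(A^n,\hX^n)=\Phi\big(\rho_\cC(A^n,U^n),\rho_\cC(Y^n,U^n)\big).
\end{align}
The triangle inequality now gives, almost surely,
\begin{align}
\sqrt{D^*(R,C,P)}\le\rho_\cC(X^n,\hX^n)\le\rho_\cC(X^n,A^n)+\sqrt{\Phi\big(\rho_\cC(A^n,U^n),\rho_\cC(Y^n,U^n)\big)}.\label{eq:bound}
\end{align}

\textbf{Step 3 (Passing to the limit):} By (c) and Markov's inequality, $\rho_\cC(X^n,A^n)$ and $\rho_\cC(Y^n,B^n)$ tend to $0$ in probability. Next, $\rho^2_\cC(A^n,U^n)$ is the average of the function $u\mapsto\E_\mu[\|X-\tX\|^2\,|\,\tX=u]$ over the $nMN$ i.i.d.\ symbols of $\cC$. By the law of large numbers, $\rho_\cC(A^n,U^n)\to a_\mu$ in probability. In the same way $\rho_\cC(B^n,U^n)\to a_\nu$, and hence $\rho_\cC(Y^n,U^n)\to a_\nu$.

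The right side of \eqref{eq:bound} therefore converges in probability to $\sqrt{\Phi(a_\mu,a_\nu)}$. Its left side is a constant, so $D^*(R,C,P)\le\Phi(a_\mu,a_\nu)$.

Finally, let $C=\infty$, where $I_\nu(X;\tX)$ may be infinite. Choose a finite-valued function $Q$ of $\tX$ with $\E[\|\tX-Q\|^2]\le\epsilon^2$. With $(X,\tX)\sim\nu$, draw $\tX'$ from $p_{\tX|Q}$, independently of $(X,\tX)$ given $Q$. The law $\nu'$ of $(X,\tX')$ lies in $\Pi(p_X,p_{\tX})$, has mutual information at most $H(Q)<\infty$, and satisfies $a_{\nu'}\le a_\nu+2\epsilon$. The finite case, applied to $(\mu,\nu')$, gives
\begin{align}
D^*(R,\infty,P)\le D^*(R,H(Q),P)\le\Phi(a_\mu,a_\nu+2\epsilon).
\end{align}
Let $\epsilon\to0$.

\subsection{Converse}

Take any system that satisfies \eqref{eq:op} and has finite distortion. Put $\tX^n:=\E[X^n|J,K]$, and let $Y^n\sim p_X^n$ be optimally coupled with $\tX^n$. The triangle inequality for $W_2$ gives
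\begin{align}
\rho(Y^n,\tX^n)=\frac{W_2(p_X^n,p_{\tX^n})}{\sqrt n}\le\sqrt P+\rho(\hX^n,\tX^n).
\end{align}
Since $X^n$ and $\hX^n$ are conditionally independent given $(J,K)$, the vectors $X^n-\tX^n$ and $\hX^n-\tX^n$ are orthogonal. Hence
\begin{align}
\rho^2(X^n,\hX^n)=\rho^2(X^n,\tX^n)+\rho^2(\hX^n,\tX^n)\ge\Phi\big(\rho(X^n,\tX^n),\rho(Y^n,\tX^n)\big).\label{eq:conv}
\end{align}
Let $T$ be uniform on $[n]$ and independent of everything else. Let $\mu$ be the law of $(X(T),\tX(T))$ and $\nu$ the law of $(Y(T),\tX(T))$. Both lie in $\Pi(p_X,p_{\tX(T)})$, and the right side of \eqref{eq:conv} equals $\Phi(a_\mu,a_\nu)$. It remains to check that $(\mu,\nu)$ is feasible.

Condition \eqref{eq:mean} follows from $\E[X(T)|J,K,T]=\tX(T)$. For $V^n\in\{X^n,Y^n\}$, the symbols of $V^n$ are i.i.d., so
\begin{align}
I(V^n;\tX^n)\ge\sum_{t=1}^nI(V(t);\tX(t))=nI(V(T);\tX(T),T)\ge nI(V(T);\tX(T)).
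\end{align}
Moreover,
\begin{align}
I(X^n;\tX^n)\le I(X^n;J,K)=I(X^n;J|K)\le nR,\qquad I(Y^n;\tX^n)\le\log(|\mathcal{J}||\mathcal{K}|)\le n(R+C),
\end{align}
where the second bound holds because $\tX^n$ takes at most $|\mathcal{J}||\mathcal{K}|$ values, and is vacuous if $C=\infty$. This proves \eqref{eq:rates}, and so $D^*(R,C,P)\ge D(R,C,P)$.

\end{document}
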